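# Sharp asymptotics and the cost of universality in statistical sequence matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Wang, Wang, Bai and Hero determined the optimal mismatch probability of statistical sequence matching up to a polynomial factor, and the optimal false-reject probability up to a subexponential factor. For distributions of full support, we determine both up to constant factors. We also find the best third-order term attainable by tests that do not depend on the generating distributions. It is attained by a margin test and depends on the combinatorial type of the nearest wrong matching. Unnikrishnan's test, which is optimal to second order, is strictly suboptimal at third order whenever there are at least two matches.

## 1. The problem and previous results

Fix an alphabet $\mathcal X$ of size $d\ge2$, integers $M_1\ge M_2\ge K\ge1$ with $M_1\ge2$, and a rational $\alpha>0$. Two databases are indexed by disjoint sets $V_1,V_2$ of sizes $M_1,M_2$. Put $w_i=\alpha$ on $V_1$ and $w_i=1$ on $V_2$. Sequence $i$ consists of $nw_i$ i.i.d. symbols with law $\theta_i$, and different sequences are independent. Throughout, $n\alpha$ is an integer.

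Let $\Theta$ be the set of tuples $\theta=(\theta_i)$, and $\Theta^\circ$ the set of those with all entries positive. Write $P_\theta$ for the law of the data and $\hat\theta$ for the tuple of empirical distributions.

The hypotheses are the $T$ matchings with $K$ edges between $V_1$ and $V_2$. For such a matching $t$, let
$$\Theta_t=\{\theta\in\Theta:\theta_i=\theta_j\text{ for all }(i,j)\in t\}.$$
A test $\phi$ outputs a matching or rejects. Its worst-case mismatch probability and its false-reject probability are
$$\beta(\phi)=\max_t\sup_{\eta\in\Theta_t}P_\eta(\phi\notin\{t,\mathrm{reject}\}),\qquad \zeta(\phi|\theta)=P_\theta(\phi=\mathrm{reject}).$$
In [1] the supremum is over a dense subset of $\Theta_t$, which gives the same value. Our converses allow randomized tests, and the tests we construct are deterministic.

Let $\mathcal P_l$ be the set of $\theta\in\Theta^\circ$ such that, for $i\in V_1$ and $j\in V_2$, we have $\theta_i=\theta_j$ exactly when $(i,j)\in l$. For $\theta\in\mathcal P_l$ and $0<\varepsilon<1$, the fundamental limits studied in [1] are
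$$\beta_n^*(\varepsilon|\theta)=\inf\{\beta(\phi):\zeta(\phi|\theta)\le\varepsilon\},\qquad 
\zeta_n^*(\lambda|\theta)=\inf\{\zeta(\phi|\theta):\beta(\phi)\le e^{-n\lambda}\}.$$

Put $D(\xi\|\eta)=\sum_iw_iD(\xi_i\|\eta_i)$. Let $\pi_t$ be the linear map that replaces both $\xi_i$ and $\xi_j$ by $(\alpha\xi_i+\xi_j)/(1+\alpha)$ for each $(i,j)\in t$. The score of $t$ is
$$G_t(\xi)=D(\xi\|\pi_t\xi)=\sum_{(i,j)\in t}\mathrm{GJS}(\xi_i,\xi_j),$$
where $\mathrm{GJS}(P,Q)=\alpha D(P\|R)+D(Q\|R)$ with $R=(\alpha P+Q)/(1+\alpha)$.

For $\theta\in\mathcal P_l$, let $\Lambda=\min_{t\ne l}G_t(\theta)>0$, and let $I(\theta)$ be the set of minimizers. Let $(Z_t)_{t\in I(\theta)}$ be a centered Gaussian vector with
$$\operatorname{Cov}(Z_t,Z_s)=\sum_iw_i\operatorname{Cov}_{\theta_i}\Big(\log\frac{\theta_i}{(\pi_t\theta)_i},\log\frac{\theta_i}{(\pi_s\theta)_i}\Big),$$
and let $\nu$ be the $(1-\varepsilon)$-quantile of $\max_tZ_t$. Define
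$$A_n=A_n(\theta)=n\Lambda-\sqrt n\,\nu,$$
$$F_{ts}=\min\{D(\xi\|\theta):G_t(\xi)\le\lambda,\ G_s(\xi)\le\lambda\},\qquad F=\min_{t\ne s}F_{ts}.\tag{1}$$

**Best previous results.** Theorems 2 and 3 of Zhou, Wang, Wang, Bai and Hero [1] state that
$$\zeta_n^*(\lambda|\theta)=e^{-nF+o(n)},\qquad -\log\beta_n^*(\varepsilon|\theta)=A_n+O(\log n).\tag{2}$$
Both are attained by Unnikrishnan's test [2]. It outputs the matching with the smallest score $G_t(\hat\theta)$ if the second smallest score exceeds a threshold, and rejects otherwise. The case $K=M_2=1$ is classification with rejection, studied by Gutman [3] and by Zhou, Tan and Motani [4]. Later work treats sequential tests, an unknown number of matches, and low-complexity tests [5, 6]. To my knowledge, (2) has not been sharpened.

Finer results are known for other testing problems. They cover two simple hypotheses [7, 8], a simple hypothesis against finitely many [9], and the polynomial prefactor for two compact convex classes of full-support laws [10]. Here there are several overlapping continuous families, each reaching the boundary of the simplex, together with a reject option.

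## 2. New results

**Theorem 1 (small deviations).** For every $\theta\in\mathcal P_l$ and $0<\varepsilon<1$,
$$-\log\beta_n^*(\varepsilon|\theta)=n\Lambda-\sqrt n\,\nu+\tfrac12\log n+O(1).$$
Ties in $I(\theta)$ and singular covariance matrices are allowed.

To state the large-deviations result, let $0<\lambda<\Lambda$ and $t\ne s$. Let $\theta_*$ be the tuple of uniform distributions, so that every score vanishes at $\theta_*$. The convex program (1) has a unique minimizer $\omega$, and $\omega\ne\theta$. Moreover $\omega\in\Theta^\circ$, since otherwise the objective would have slope $-\infty$ in the feasible direction $\theta_*-\omega$.

By Slater's condition there is a *multiplier pair* $\rho_t,\rho_s\ge0$, vanishing on inactive constraints, with
$$\nabla\big(D(\cdot\|\theta)+\rho_tG_t+\rho_sG_s\big)(\omega)=0.\tag{3}$$
Gradients are taken within $\Theta$. There are two cases.

- If some multiplier pair has a zero entry, put $k_{ts}=1$. There are at most two such pairs. Let $\rho_{ts}$ be the largest entry occurring in them.
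- Otherwise both constraints are active. Their gradients are independent, since a dependence could be used to make one entry zero. The pair is therefore unique, and we put $k_{ts}=2$ and $\rho_{ts}=\rho_t+\rho_s$.

We write $\asymp$ when a ratio is bounded between two positive constants.

**Theorem 2 (large deviations).** For every $\theta\in\mathcal P_l$ and $0<\lambda<\Lambda$, as $n\to\infty$,
$$\zeta_n^*(\lambda|\theta)\asymp n^{-\sigma}e^{-nF},\qquad \sigma=\min_{t\ne s:\ F_{ts}=F}\frac{k_{ts}(1+\rho_{ts})}2 .$$

This is the refinement of the large-deviations regime left as future work in [1].

The infima above allow the test to be tuned to $\theta$, whereas Unnikrishnan's test attains (2) for all $\theta$ at once. We therefore ask what a single rule can achieve at third order.

A *universal scheme* is a family of tests $(\phi_{n,b})_{b\ge0}$, not depending on $\theta$, with $\beta(\phi_{n,b})\le e^{-b}$. Its performance at $\theta$ is the level up to which it meets the rejection constraint:
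$$b_n^\phi(\theta)=\inf\{b\ge0:\zeta(\phi_{n,b}|\theta)>\varepsilon\}.$$
Clearly $b_n^\phi(\theta)\le-\log\beta_n^*(\varepsilon|\theta)$.

Call $t$ a *neighbour* of $l$ in the following three cases.

- **Substitution:** $t\setminus l$ is one edge, with exactly one endpoint covered by $l$.
- **Fresh pair:** $t\setminus l$ is one edge, with neither endpoint covered by $l$.
- **Cycle:** $l\triangle t$ is one alternating cycle, required to have length four if $\alpha=1$.

Fresh pairs, and cycles when $\alpha=1$, are called *loose*. All other neighbours are *rigid*. Every member of $I(\theta)$ is a neighbour of $l$ (Lemma 5). Put
$$\kappa(l,t)=\begin{cases}1/2,&t\text{ rigid},\\ (3-d)/2,&t\text{ loose},\end{cases}\qquad \kappa(\theta)=\min_{t\in I(\theta)}\kappa(l,t).$$

**Theorem 3 (universal tests).**

(a) There is one universal scheme such that, for every $l$, every $\theta\in\mathcal P_l$ and every $\varepsilon\in(0,1)$,
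$$b_n^\phi(\theta)\ge A_n+\kappa(\theta)\log n-O(1).$$
With $b=n\lambda$, it also attains the optimal false-reject exponent $F$.

(b) For every universal scheme, every $\varepsilon\in(0,1)$ and Lebesgue-almost every $\theta\in\mathcal P_l$,
$$\liminf_{n\to\infty}\big(b_n^\phi(\theta)-A_n-\kappa(\theta)\log n\big)<\infty.$$

(c) Let $\theta\in\mathcal P_l$. If Unnikrishnan's test, with any choice of threshold, has $\zeta(\phi|\theta)\le\varepsilon$, then
$$-\log\beta(\phi)\le A_n+\Big(1-\frac{K(d-1)}2\Big)\log n+O(1).$$

Three consequences follow.

- If $K=M_2$ and either $\alpha\ne1$ or $K=1$, all neighbours are rigid. Universality then costs only $O(1)$. This includes classification.
- If $K=M_1=M_2$ and $\alpha=1$, all neighbours are loose. Universality then costs $\frac{d-2}2\log n$, a cost that is absent for every other length ratio.
- The new scheme improves on the mismatch probability of Unnikrishnan's test by a positive power of $n$ whenever $K\ge2$, and in classification whenever $d\ge3$.

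**Scope.** We treat known $K$. The true tuple $\theta$ is assumed to have full support, while the mismatch guarantee covers all tuples. Some restriction on $\theta$ is necessary: if every $\theta_i$ is a point mass, the data are deterministic and $-\log\beta_n^*=n\Lambda+O(1)$.

**Borrowed ideas.** Lemma 1 rests on the two-sample e-variable inequality of Turner, Ly and Grünwald [11]. Thresholding the gap between two scores goes back to Forney's erasure rule [12]. The almost-everywhere form of Theorem 3(b) follows Rissanen's converse in universal coding [13].

## 3. Tools

Let $q=(M_1+M_2)(d-1)=\dim\Theta$ and $p=q-K(d-1)=\dim\Theta_t$. Let $\Theta^\delta$ be the set of tuples with all entries at least $\delta$. We use the norm $|v|^2=\sum_{i,x}w_iv_i(x)^2$, in which every $\pi_t$ is an orthogonal projection. Volumes are taken in the relevant affine hull.

Positive constants $c,C$ may change from line to line and never depend on $n$. An event is *negligible* if its probability is $O(e^{-cn})$. A *type* is a possible value $\xi$ of $\hat\theta$, and $P_\eta(\xi)$ means $P_\eta(\hat\theta=\xi)$. We use four standard facts.

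**(F1)** There are $\tau_n\le Cn^q$ types. They are parametrized by $q$ integer counts, so they lie on a lattice whose cells have volume $\asymp n^{-q}$ and diameter $O(1/n)$. We always have $P_\eta(\xi)\le e^{-nD(\xi\|\eta)}$. By Stirling's formula, uniformly over types $\xi\in\Theta^\delta$ and all $\eta\in\Theta$,
$$P_\eta(\xi)\asymp n^{-q/2}e^{-nD(\xi\|\eta)}.$$

**(F2)** $D(\xi\|\eta)\ge|\xi-\eta|^2/2$. If $\eta\in\Theta^\delta$, then also $D(\xi\|\eta)\le|\xi-\eta|^2/\delta$.

**(F3)** For $\eta\in\Theta_t$, $D(\xi\|\eta)=G_t(\xi)+D(\pi_t\xi\|\eta)$. In particular, $P_\eta(nG_t(\hat\theta)\ge\gamma)\le\tau_ne^{-\gamma}$.

**(F4)** $G_t$ is convex and continuous on $\Theta$, and analytic on $\Theta^\circ$. Also $\pi_t\Theta^\delta\subseteq\Theta^\delta$, and $D(\pi_t\xi\|\pi_t\eta)\le D(\xi\|\eta)$ by joint convexity.

For $\omega\in\Theta^\circ$, define the affine function
$$L_t^\omega(\xi)=D(\xi\|\pi_t\omega)-D(\xi\|\omega).$$
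Then $nL_t^\omega(\hat\theta)=\log(dP_\omega/dP_{\pi_t\omega})$. By (F3) and (F4),
$$0\le G_t(\xi)-L_t^\omega(\xi)=D(\xi\|\omega)-D(\pi_t\xi\|\pi_t\omega)\le D(\xi\|\omega).\tag{4}$$
Thus $L_t^\omega$ is the tangent to $G_t$ at $\omega$. Since $L_t^\omega(\theta_*)\le0$, it is nonconstant whenever $G_t(\omega)>0$.

**Lemma 1.** For $\omega\in\Theta^\circ$ and $\eta\in\Theta_t$ there is $\tilde\eta\in\Theta$ such that $P_\eta(\xi)\le e^{-nL_t^\omega(\xi)}P_{\tilde\eta}(\xi)$ for every type $\xi$.

*Proof.* Put $z_i=\sum_x\eta_i(x)\omega_i(x)/(\pi_t\omega)_i(x)$ and $\tilde\eta_i=\eta_i\omega_i/(z_i(\pi_t\omega)_i)$. Then
$$P_\eta(\xi)e^{nL_t^\omega(\xi)}=P_{\tilde\eta}(\xi)\prod_iz_i^{nw_i}.$$
On vertices not covered by $t$ we have $z_i=1$. On an edge $(i,j)\in t$, the equality $\eta_i=\eta_j$ gives $\alpha z_i+z_j=1+\alpha$. Hence $z_i^\alpha z_j\le1$ by the weighted AM–GM inequality. ∎

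**Lemma 2.** Let $L:\Theta\to\mathbb R^k$ be affine of rank $k$.

(a) For $a,\delta>0$, uniformly in $\eta\in\Theta$ and $z\in\mathbb R^k$,
$$E_\eta\big[e^{-a|nL(\hat\theta)-z|};\ \hat\theta\in\Theta^\delta\big]\le Cn^{-k/2}.$$

(b) For $\omega\in\Theta^\circ$ there are $B_0,c>0$ such that, for large $n$ and all $z$ with $|z-nL(\omega)|\le\sqrt n$,
$$P_\omega(|nL(\hat\theta)-z|\le B_0)\ge cn^{-k/2}.$$

*Proof.* Up to a translation, $nL(\hat\theta)$ is a fixed linear function of the $q$ counts. Choose $k$ *pivot* counts on which this function is invertible.

(a) With the other counts fixed, the sum of $e^{-a|nL-z|}$ over the pivots is bounded. By (F1) and (F2), a type in $\Theta^\delta$ has probability at most $Cn^{-q/2}e^{-c|y|^2/n}$, where $y$ is the deviation of the nonpivot counts from their means. Summing over $y$ gives $Cn^{-q/2}n^{(q-k)/2}$.

(b) There are at least $n^{(q-k)/2}$ choices of nonpivot counts, each within $\sqrt n$ of its mean. For each choice, solve $nL=z$ for real pivots and round them. The result is a type within $C/\sqrt n$ of $\omega$ with $|nL-z|\le B_0$. Its probability is at least $cn^{-q/2}$. ∎

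Call $\theta\in\mathcal P_l$ *regular* if $t\setminus l$ is the same for all $t\in I(\theta)$. On $\Theta_l$, both $\pi_t$ and $G_t$ depend only on $t\setminus l$. Hence, near a regular point of $\mathcal P_l$, the set $I(\theta)$ is constant, the functions $L_t^\theta$ for $t\in I(\theta)$ coincide, and $\Lambda$ and $\nu$ are smooth.

For $\theta\in\mathcal P_l$ put
$$J_n=n\min_{t\ne l}L_t^\theta(\hat\theta),\qquad R_n=nD(\hat\theta\|\theta).$$
By (4) and (F3),
$$J_n\le n\min_{t\ne l}G_t(\hat\theta)\le J_n+R_n,\qquad nG_l(\hat\theta)\le R_n.\tag{5}$$

**Lemma 3.** There is a constant $B$ such that, for large $n$,
$$P_\theta(J_n-R_n\le A_n-B)\le\varepsilon-n^{-1/2},\qquad P_\theta(J_n+R_n\le A_n+B)\ge\varepsilon+2n^{-1/2}.$$
This holds uniformly for $\theta$ in a neighbourhood in $\mathcal P_l$ of any regular point.

*Proof.* We first show that, uniformly in $z$,
$$P_\theta(|J_n-z|\le R_n)\le Cn^{-1/2}.\tag{6}$$
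Choose $\delta$ with $\theta\in\Theta^{2\delta}$, so that $\hat\theta\notin\Theta^\delta$ is negligible. Fix $t\ne l$ and an integer $m\ge1$. Consider the types in $\Theta^\delta$ with $m-1\le R_n<m$ and $|nL_t^\theta-z|\le m$. By (F2) there are at most $C(mn)^{(q-1)/2}$ choices of nonpivot counts, and then at most $Cm$ choices of the pivot. Each such type has probability at most $Cn^{-q/2}e^{-m}$. Summing over $m$ and $t$ proves (6).

Next we use the Berry–Esseen theorem for convex sets [14]. For a normalized sum of $m$ i.i.d. centered vectors with identity covariance and third absolute moment $\mu_3$, it says that the probability of any convex set differs from its standard Gaussian probability by at most $C\mu_3/\sqrt m$. Here $C$ depends only on the dimension.

Since $\alpha$ is rational, the data split into a number of i.i.d. blocks proportional to $n$. Apply the theorem to $\big(\sqrt n(L_t^\theta(\hat\theta)-\Lambda)\big)_{t\in I(\theta)}$, after whitening on the range of its covariance matrix. Outside a negligible event, the minimum defining $J_n$ is attained in $I(\theta)$. Together with (6), this gives, uniformly in $z$,
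$$P_\theta(J_n\pm R_n\le z)=\Psi\Big(\frac{z-n\Lambda}{\sqrt n}\Big)+O(n^{-1/2}),\qquad\Psi(x)=P(\min_tZ_t\le x).\tag{7}$$

Each $Z_t$ has positive variance, because $L_t^\theta$ is nonconstant and $\theta$ has full support. So $\Psi$ is continuous, and $\Psi(-\nu)=\varepsilon$ by symmetry. Gaussian measures are log-concave, so $\log(1-\Psi)$ is concave. It tends to $0$ at $-\infty$ and is negative at $-\nu$. Its chord slopes near $-\nu$ are therefore at most a negative constant. Thus, for small $y\ge0$,
$$\Psi(-\nu-y)\le\varepsilon-cy,\qquad\Psi(-\nu+y)\ge\varepsilon+cy.$$
Taking $y=B/\sqrt n$ with $B$ large, the two claims follow from (7).

Near a regular point, the $Z_t$ coincide and $\Psi$ is a one-dimensional normal distribution function. Its variance, the entries of $\theta$, the pivot coefficients, and the gaps $G_s(\theta)-\Lambda$ for $s\notin I(\theta)\cup\{l\}$ are all locally bounded and bounded away from zero. So the constants are locally uniform. ∎

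**Lemma 4.** Let $\Omega\subset\mathbb R^m$ be convex with diameter at most $M$, and let $f$ be a $C^2$ function on $\Omega$ with Hessian norm at most $M$. Suppose $|\nabla f|\ge1/M$ on a measurable set $S\subseteq\Omega$. Then for all $h,x_0$ and all $a,\epsilon\ge0$,
$$\int_S\mathbf 1\{|f-h|\le\epsilon\}\,e^{-a|x-x_0|^2}\,dx\le C(M,m)\,\epsilon\,(1+a)^{-(m-1)/2}.$$

*Proof.* Cover $\Omega$ by a bounded number of small cubes. If they are small enough, then on each cube meeting $S$, one partial derivative of $f$ has modulus at least $1/(2M\sqrt m)$ throughout the part of the cube in $\Omega$. Integrate that coordinate first. By monotonicity, it ranges over a set of length at most $C\epsilon$. Each remaining coordinate contributes at most $C(1+a)^{-1/2}$. ∎

## 4. Proof of Theorem 1

**Achievability.** Choose $\delta$ with $\theta\in\Theta^{2\delta}$, and put $\gamma=A_n-B$. Output $l$ if $\hat\theta\in\Theta^\delta$ and $J_n>\gamma$, and reject otherwise. By Lemma 3, $\zeta\le\varepsilon$ for large $n$.

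No mismatch occurs under $\Theta_l$. For $t\ne l$ and $\eta\in\Theta_t$, Lemmas 1 and 2(a) give
$$P_\eta(\phi=l)\le e^{-\gamma}E_{\tilde\eta}\big[e^{-|nL_t^\theta(\hat\theta)-\gamma|};\ \hat\theta\in\Theta^\delta\big]\le Cn^{-1/2}e^{-A_n}.$$

**Converse.** Suppose $\zeta(\phi|\theta)\le\varepsilon$. We may assume $\beta(\phi)\le n^{-1/2}$, so that $P_\theta(\phi=l)\ge1-\varepsilon-n^{-1/2}$. Lemma 3 and a change of measure give
$$n^{-1/2}\le P_\theta(\phi=l,\ J_n\le A_n+B)\le e^{A_n+B}\sum_{t\ne l}P_{\pi_t\theta}(\phi=l)\le Te^{A_n+B}\beta(\phi).\qquad∎$$

## 5. Proof of Theorem 2

**Step 1: reduction to pairs.** A *pair test* for $\{t,s\}$ outputs $t$, outputs $s$, or rejects. It has *level* $\beta$ if it outputs $s$ with probability at most $\beta$ throughout $\Theta_t$, and outputs $t$ with probability at most $\beta$ throughout $\Theta_s$. Let $\zeta_{ts}(\beta)$ be the infimum of the rejection probability under $P_\theta$ over such tests. We claim that
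$$\max_{\{t,s\}}\zeta_{ts}(e^{-n\lambda})\le\zeta_n^*(\lambda|\theta)\le\sum_{\{t,s\}}\zeta_{ts}(e^{-n\lambda}/T).\tag{8}$$

For the first inequality, take any test and change every output other than $t$ or "reject" to $s$.

For the second, run one test for each pair, and reject if any of them rejects. Otherwise output the matching that wins all its comparisons, or an arbitrary matching if there is none. A mismatch requires the true matching to lose at least one of its $T-1$ comparisons. This proves (8).

Now fix $\{t,s\}$, with minimizer $\omega$, and write $k=k_{ts}$ and $\rho=\rho_{ts}$. By (8), it suffices to prove
$$\zeta_{ts}(e^{-n\lambda})\ge cn^{-k(1+\rho)/2}e^{-nF_{ts}},\qquad\zeta_{ts}(e^{-n\lambda}/T)\le Cn^{-k(1+\rho)/2}e^{-nF_{ts}}.\tag{9}$$

**Step 2: change of measure.** If $k=1$, label the pair so that $(\rho_t,\rho_s)=(\rho,0)$ is a multiplier pair. Put $U_t=n(L_t^\omega(\hat\theta)-\lambda)$, and define $U_s$ likewise. By (3), the affine function
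$$D(\xi\|\theta)-D(\xi\|\omega)+\rho_tL_t^\omega(\xi)+\rho_sL_s^\omega(\xi)$$
is constant. Its value at $\omega$ is $F_{ts}+\rho\lambda$. Therefore
$$\frac{dP_\theta}{dP_\omega}=e^{-nF_{ts}+\rho_tU_t+\rho_sU_s},\qquad\frac{dP_\omega}{dP_{\pi_t\omega}}=e^{n\lambda+U_t},\tag{10}$$
and the second identity also holds with $s$ in place of $t$.

**Step 3: lower bound.** Put $u=-\frac k2\log n-B_1$, where $B_1>0$ is a constant to be chosen. We claim that, for large $n$, there is an event $E$ with $P_\omega(E)\ge c_0n^{-k/2}$ on which
$$U_t\le u,\qquad U_s\le u,\qquad\rho_tU_t+\rho_sU_s\ge\rho u-C.$$
The constant $c_0$ will not depend on $B_1$.

If $k=2$, apply Lemma 2(b) to $(U_t,U_s)$ with centre $(u-B_0,u-B_0)$. If $k=1$, the constraint for $t$ is active, and there are three cases.

1. *The constraint for $s$ is inactive.* Apply Lemma 2(b) to $U_t$ with centre $u-B_0$. The event $U_s>u$ is negligible.
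2. *It is active and the gradients are independent.* Apply Lemma 2(b) to $(U_t,U_s)$ with the centres $(u-B_0,\,u-B_0-3B_0m)$, for integers $0\le m\le\sqrt n/(6B_0)$. The resulting events are disjoint, and each has probability at least $c/n$. Take their union.
3. *It is active and the gradients are dependent.* Both $L_t^\omega-\lambda$ and $L_s^\omega-\lambda$ vanish at $\omega$ and are negative at $\theta_*$. Hence $U_s=\mu U_t$ with $\mu>0$. Then $(0,\rho/\mu)$ is also a multiplier pair, so $\mu\ge1$ by the maximality of $\rho$. Thus $U_t\le u<0$ implies $U_s\le u$. Apply Lemma 2(b) to $U_t$ with centre $u-B_0$.

This proves the claim.

Let $\psi$ be a pair test of level $e^{-n\lambda}$. By (10),
$$P_\omega(E,\psi=s)\le e^{n\lambda+u}P_{\pi_t\omega}(\psi=s)\le e^{-B_1}n^{-k/2}.$$
The same bound holds for $\psi=t$. Choose $B_1$ with $4e^{-B_1}\le c_0$. Then $P_\omega(E,\psi\text{ rejects})\ge\frac12c_0n^{-k/2}$, and (10) gives
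$$P_\theta(\psi\text{ rejects})\ge c\,e^{-nF_{ts}+\rho u}n^{-k/2}.$$
This is the first inequality in (9).

**Step 4: upper bound.** Choose $\delta$ with $\omega\in\Theta^{2\delta}$. We define the test separately outside and inside $\Theta^\delta$.

If $\hat\theta\notin\Theta^\delta$, reject when both $nG_t(\hat\theta)$ and $nG_s(\hat\theta)$ are at most $n\lambda+\log(2T\tau_n)$. Otherwise output the matching with the smaller score. By (F3), this part contributes at most $e^{-n\lambda}/(2T)$ to each error probability. By (F1), compactness and the uniqueness of $\omega$, it contributes $O(e^{-n(F_{ts}+c)})$ to the rejection probability.

If $\hat\theta\in\Theta^\delta$, put
$$u=-\tfrac k2\log n+B_2,\qquad x=U_t-u,\qquad y=U_s-u,\qquad z=-\rho_tx-\rho_sy.$$

- If $k=1$, let $X=x$. Output $s$ if $x>0$, and reject otherwise.
- If $k=2$, let $X=(x,y)$. Output $s$, output $t$, or reject according as $x$, $y$ or $z$ is largest.

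When $k=2$, both multipliers are positive and $\rho_tx+\rho_sy+z=0$. So $\max(x,y,z)>0$ unless $X=0$, and $\max(x,y,z)\ge c|X|$ by homogeneity. Hence, for either value of $k$, output $s$ implies $x\ge c|X|$, output $t$ implies $y\ge c|X|$, and rejection implies $z\ge c|X|$.

For $\eta\in\Theta_t$, Lemmas 1 and 2(a) now give
$$P_\eta(\psi=s,\ \hat\theta\in\Theta^\delta)\le e^{-n\lambda-u}E_{\tilde\eta}\big[e^{-c|X|};\ \hat\theta\in\Theta^\delta\big]\le Ce^{-B_2}e^{-n\lambda}.$$
The other error is bounded in the same way. For large $B_2$, the test therefore has level $e^{-n\lambda}/T$. Finally, by (10) and Lemma 2(a),
$$P_\theta(\psi\text{ rejects},\ \hat\theta\in\Theta^\delta)\le e^{-nF_{ts}+\rho u}E_\omega\big[e^{-c|X|};\ \hat\theta\in\Theta^\delta\big]\le Cn^{-k(1+\rho)/2}e^{-nF_{ts}}.$$
This proves (9) and the theorem. ∎

## 6. The nearest wrong matchings

Let $N=N(l,t)$ be the space of tangent vectors $v$ of $\Theta$ with $\pi_lv=v$ and $\pi_tv=0$. Moving $\theta$ along $N$ keeps it in $\Theta_l$ and leaves $\pi_t\theta$ unchanged. So if $N\ne0$, many true parameters draw on the mismatch allowance of one and the same wrong parameter. This is where the cost of universality comes from.

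**Lemma 5.**

(a) For $\theta\in\mathcal P_l$, every $t\in I(\theta)$ is a neighbour of $l$.

(b) If $t$ is rigid, then $N=0$. If $t$ is loose, then $\dim N=d-1$, and $\xi-\pi_t\xi\in N$ for all $\xi\in\Theta_l$.

(c) Almost every $\theta\in\mathcal P_l$ is regular.

*Proof.* (a) The score $G_t(\theta)$ is a sum of positive costs over the edges of $t\setminus l$. Suppose one such edge $e$ has an endpoint not covered by $l$. Adding $e$ to $l$ and deleting a suitable edge gives a $K$-matching. Minimality then forces $t\setminus l=\{e\}$.

Otherwise $t$ and $l$ cover the same vertices, so $l\triangle t$ is a union of cycles. Each cycle can be switched separately, so minimality leaves only one.

Suppose further that $\alpha=1$. Take the cheapest edge $(i,j)\in t\setminus l$, and exchange partners between the two $l$-edges it meets. Since GJS is now symmetric, this costs $2\,\mathrm{GJS}(\theta_i,\theta_j)$. Minimality forces $|t\setminus l|=2$.

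(b) The space $N$ is defined by three conditions: $v_i=v_j$ on edges of $l$, $\alpha v_i+v_j=0$ on edges of $t$, and $v_i=0$ on vertices not covered by $t$. In particular, $v$ vanishes on common edges.

- For a substitution, the zero at the vertex left uncovered by $t$ propagates along the two-edge path $l\triangle t$. So $N=0$.
- Going around a cycle of length $2m$ gives $v_i=(-\alpha)^mv_i$. So $N=0$ if $\alpha\ne1$. If $\alpha=1$ and $m=2$, one component is free and determines the others.
- For a fresh pair $(i,j)$, the component $v_i$ is free, $v_j=-\alpha v_i$, and all others vanish.

In both loose cases $\pi_t\Theta_l\subseteq\Theta_l$. Indeed, on $\Theta_l$ the map $\pi_t$ either changes only two vertices not covered by $l$, or gives all four vertices of the cycle the same distribution. Hence $\xi-\pi_t\xi\in N$ for $\xi\in\Theta_l$.

(c) The zero set of a nonzero analytic function on the convex set $\Theta_l\cap\Theta^\circ$ is null. By (a), it therefore suffices to show that, for a neighbour $t$, the restriction of $G_t$ to $\Theta_l$ determines $t\setminus l$.

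Parametrize $\Theta_l$ by one distribution $Q_a$ for each *class* $a$, meaning an edge of $l$ or an uncovered vertex. An edge outside $l$ is determined by the ordered pair $(a,b)$ of the classes of its endpoints, and it costs $\mathrm{GJS}(Q_a,Q_b)$.

Fix a nonzero vector $h$ on $\mathcal X$ with sum zero. The mixed derivative of $\mathrm{GJS}(P,Q)$ in direction $h$ in each argument is
$$f(P,Q)=-\sum_x\frac{\alpha h(x)^2}{\alpha P(x)+Q(x)}<0.$$
The corresponding mixed derivative of $G_t$ in $Q_a,Q_b$ is $\iota_{ab}f(Q_a,Q_b)+\iota_{ba}f(Q_b,Q_a)$, where $\iota_{ab}\in\{0,1\}$ records whether $t$ uses the edge $(a,b)$.

If $\alpha\ne1$, then $f$ is not symmetric, as one sees by letting $P(x)=2Q(x)\to0$ at one symbol with $h(x)\neq0$. So both indicators are determined. If $\alpha=1$, their sum is determined. This suffices, because whenever both edges exist, a neighbour uses both or neither. ∎

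## 7. The margin test: proof of Theorem 3(a)

The main estimate concerns the gap between two scores.

**Lemma 6.** Let $t$ be a neighbour of $l$, and put $H=G_t-G_l$. For each $\delta>0$ there is a constant $C_\delta$ such that, for all $n$, all $\gamma\ge\delta n$ and all $\eta\in\Theta_t$,
$$P_\eta\big(\hat\theta\in\Theta^\delta,\ nH(\hat\theta)\ge\gamma\big)\le C_\delta\,n^{-\kappa(l,t)}e^{-\gamma}.$$

*Proof.* For bounded $n$ this follows from (F3), so assume $n$ is large. Put
$$W(\xi)=|\xi-\pi_l\xi|^2+|\pi_t\xi-\eta|^2.$$
By (F2) and (F3),
$$D(\xi\|\eta)=H(\xi)+G_l(\xi)+D(\pi_t\xi\|\eta)\ge H(\xi)+W(\xi)/2.$$

Split the event into the layers $\gamma+m\le nH<\gamma+m+1$ for $m=0,1,\dots$, and apply (F1). Then replace each type by its lattice cell. The cell lies in $\Theta^{\delta/2}$, the function $H$ varies on it by $O(1/n)$, and $W(\xi')\le2W(\xi)+C/n^2$ for any two of its points. The probability is therefore at most
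$$Cn^{q/2}\sum_{m\ge0}e^{-\gamma-m}\,\mathcal I\Big(\frac{\gamma+m}n\Big),\qquad 
\mathcal I(h)=\int_{\Theta^{\delta/2}}\mathbf 1\{|H-h|\le C/n\}\,e^{-cnW}\,d\xi.$$
It remains to prove that, uniformly in $h\ge\delta$ and $\eta$,
$$\mathcal I(h)\le Cn^{-q/2-\kappa(l,t)}.\tag{11}$$

The quadratic part of $W$ does not depend on $\eta$, and its kernel is $N$. If $\xi_0$ minimizes $W$ on the affine hull of $\Theta$, it follows that
$$W(\xi)\ge c\operatorname{dist}(\xi-\xi_0,N)^2.\tag{12}$$

For fixed $\delta'>0$, the region $|\xi-\pi_l\xi|>\delta'$ contributes $O(e^{-cn})$ to $\mathcal I(h)$. So we may restrict the integral to
$$S=\{\xi\in\Theta^{\delta/2}:\ H(\xi)\ge\delta/2,\ |\xi-\pi_l\xi|\le\delta'\}.$$

For $\xi\in S$, put $\xi'=\pi_l\xi$ and $v=\xi'-\pi_t\xi'$. Both $G_l$ and its gradient vanish at $\xi'$. Convexity of $G_t$ gives
$$\partial_vH(\xi')=\partial_vG_t(\xi')\ge G_t(\xi')-G_t(\pi_t\xi')=H(\xi').$$
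The first two derivatives of $H$ are bounded on $\Theta^{\delta/2}$, and $|v|$ is bounded. Taking $\delta'$ small, we obtain $\partial_vH(\xi)\ge\delta/4$. Thus $|\nabla H|\ge c$ on $S$. In the loose case $v\in N$ by Lemma 5(b), so even the gradient along $N$ is bounded below.

If $t$ is rigid, then $N=0$. By (12) and Lemma 4 with $a=cn$,
$$\mathcal I(h)\le Cn^{-1}n^{-(q-1)/2}.$$

If $t$ is loose, apply Lemma 4 with $a=0$ on each translate of $N$. Then integrate the Gaussian factor from (12) over the orthogonal complement of $N$, which has dimension $q-d+1$. This gives
$$\mathcal I(h)\le Cn^{-1}n^{-(q-d+1)/2}.$$
In both cases we have (11). ∎

**The scheme.** Choose $C_\delta$ to serve all pairs $(l,t)$. Given $b$, let $\hat l$ be a matching with the smallest score. Say that $t\ne\hat l$ is *eliminated* if at least one of the following holds.

- **(E1)** $nG_t(\hat\theta)\ge b+\log(2\tau_n)$.
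- **(E2)** $t$ is a neighbour of $\hat l$, and for some integer $m\ge1$ we have $\hat\theta\in\Theta^{1/m}$ and
$$n(G_t-G_{\hat l})(\hat\theta)\ge\max\Big\{\frac nm,\ \ b-\kappa(\hat l,t)\log n+\log\big(2^{m+1}TC_{1/m}\big)\Big\}.$$

Output $\hat l$ if every other matching is eliminated, and reject otherwise. This rule depends on neither $\theta$ nor $\varepsilon$.

**Mismatch.** Under $\eta\in\Theta_t$, a mismatch requires $t$ to be eliminated. By (F3), Lemma 6, and a union bound over $\hat l$ and $m$, this has probability at most
$$\frac{e^{-b}}2+T\sum_{m\ge1}\frac{e^{-b}}{2^{m+1}T}=e^{-b}.$$

**Rejection.** Fix $\theta\in\mathcal P_l$. Fix $m$ such that $1/m$ is smaller than $\Lambda$ and than every entry of $\theta$. Consider any
$$0\le b\le A_n+\kappa(\theta)\log n-B-\log\big(2^{m+1}TC_{1/m}\big).$$
For large $n$, outside a negligible event that does not depend on $b$, all of the following hold:

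- $\hat l=l$ and $\hat\theta\in\Theta^{1/m}$;
- every $t\notin I(\theta)\cup\{l\}$ is eliminated by (E1), because $G_t(\theta)>\Lambda$;
- $(G_t-G_l)(\hat\theta)\ge1/m$ for every $t\in I(\theta)$.

Rejection then requires some $t\in I(\theta)$ to fail (E2), and hence $n(G_t-G_l)(\hat\theta)<A_n-B$. By (5), this implies $J_n-R_n<A_n-B$. Lemma 3 gives $\zeta(\phi_{n,b}|\theta)\le\varepsilon$ for all such $b$ once $n$ is large. This proves the lower bound on $b_n^\phi(\theta)$.

Finally, let $b=n\lambda$. By (E1), rejection requires two scores to be at most $\lambda+o(1)$. By (F1) and compactness, this has probability at most $e^{-nF+o(n)}$. ∎

## 8. Proof of Theorem 3(b)

By Lemma 5(c), it suffices to treat regular points. At a regular point whose nearest matchings are rigid, the claim follows from Theorem 1.

So let $\theta_0$ be regular with a loose $t\in I(\theta_0)$, and put $\kappa=(3-d)/2$. Let $U$ and $U'$ be the balls in $\Theta_l$ about $\theta_0$ of radii $r$ and $3r$. Take $r$ so small that:

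- the ball of radius $3r$ about $\theta_0$ in the affine hull of $\Theta$ lies in some $\Theta^\delta$;
- $U'\subset\mathcal P_l$, the set $I(\theta)$ is constant on $U'$, and Lemma 3 holds uniformly there.

We prove that, for all large $n$, every universal scheme and every $x\ge0$,
$$\operatorname{vol}\{\theta\in U:\ b_n^\phi(\theta)>A_n(\theta)+\kappa\log n+x\}\le Ce^{-x}.\tag{13}$$
This set is measurable, because $b_n^\phi$ is upper semicontinuous.

Partition it into sets $E_b$ according to the integer $b=\lfloor A_n(\theta)+\kappa\log n+x\rfloor$. Only $O(n)$ values of $b$ occur, and each is at least $cn$. It is therefore enough to show that $\operatorname{vol}(E_b)\le Ce^{-x}/n$.

Fix $b$, and let $\varphi(\xi)$ be the conditional probability that $\phi_{n,b}$ outputs $l$ given $\hat\theta=\xi$. By sufficiency, $\varphi$ does not depend on the generating distributions. Put $\gamma=b+1+B-\kappa\log n-x$, and let $\mathcal S$ be the set of types with $|\xi-\theta_0|\le2r$ and $nG_t(\xi)\le\gamma$.

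**Step 1: the test must often output $l$ on $\mathcal S$.** Let $\theta\in E_b$. Then $b<b_n^\phi(\theta)$, so $P_\theta(\phi_{n,b}=l)\ge1-\varepsilon-e^{-b}$. Also $A_n(\theta)+B\le\gamma$.

Outside a negligible event we have $|\hat\theta-\theta_0|\le2r$ and, by regularity, $J_n=nL_t^\theta(\hat\theta)$. The latter gives $nG_t(\hat\theta)\le J_n+R_n$ by (4). Lemma 3 now yields
$$\sum_{\xi\in\mathcal S}\varphi(\xi)P_\theta(\xi)\ge n^{-1/2}\qquad(\theta\in E_b).\tag{14}$$

**Step 2: an upper bound for the mixture over $E_b$.** On $U$ we have $\Lambda(\theta)=G_t(\theta)$. By convexity, its derivative in the direction $\theta-\theta_*$ is at least $\Lambda(\theta)$. Hence, for large $n$, the function $A_n/n=\Lambda-\nu/\sqrt n$ has gradient bounded below and Hessian bounded above on $U$.

On $E_b$ this function takes values in an interval of length $1/n$. By (F1)–(F3) and Lemma 4, for $\xi\in\mathcal S$,
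$$\int_{E_b}P_\theta(\xi)\,d\theta\le Cn^{-q/2}e^{-nG_l(\xi)}\int_{E_b}e^{-n|\theta-\pi_l\xi|^2/2}\,d\theta\le Cn^{-q/2-1-(p-1)/2}e^{-nG_l(\xi)}.\tag{15}$$

**Step 3: a lower bound for a mixture over $\Theta_t$.** Fix $\xi\in\mathcal S$. Consider the points $\theta=\pi_l\xi+y+z$, where $y\in N$ with $|y|\le r/2$, and $z$ is tangent to $\Theta_l$ and orthogonal to $N$ with $|z|\le n^{-1/2}$. For large $n$ these points lie in $U'$. They fill a volume of at least $cn^{-(p-d+1)/2}$.

Since $\pi_ty=0$, facts (F4), (F3) and (F2) give
$$D(\pi_t\xi\|\pi_t\theta)\le D(\xi\|\pi_l\xi+z)\le G_l(\xi)+C/n.$$
Hence $nD(\xi\|\pi_t\theta)\le\gamma+nG_l(\xi)+C$, and by (F1),
$$\int_{U'}P_{\pi_t\theta}(\xi)\,d\theta\ge cn^{-q/2-(p-d+1)/2}e^{-\gamma-nG_l(\xi)}.\tag{16}$$

**Step 4: comparison.** By (15) and (16), for every $\xi\in\mathcal S$,
$$\int_{E_b}P_\theta(\xi)\,d\theta\le Cn^{-d/2}e^\gamma\int_{U'}P_{\pi_t\theta}(\xi)\,d\theta.$$
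Multiply by $\varphi(\xi)$ and sum over $\mathcal S$. On the left use (14). On the right use $P_{\pi_t\theta}(\phi_{n,b}=l)\le e^{-b}$, which holds because $\pi_t\theta\in\Theta_t$. We obtain
$$n^{-1/2}\operatorname{vol}(E_b)\le Cn^{-d/2}e^{\gamma-b}\le Cn^{-d/2-\kappa}e^{-x}=Cn^{-3/2}e^{-x}.$$
This proves (13).

By Fatou's lemma, the set of $\theta\in U$ at which the lower limit in Theorem 3(b) exceeds $x$ has volume at most $Ce^{-x}$. Let $x\to\infty$. Countably many such balls $U$ cover the regular points with loose nearest matchings, which completes the proof. ∎

## 9. Proof of Theorem 3(c)

Put $g=\min_{t\ne l}G_t$. Let $U\subset\Theta^\delta$ be a small $q$-dimensional ball about $\theta$ on which $G_l<g$. When $\hat\theta\in U$, Unnikrishnan's test with threshold $\gamma/n$ outputs $l$ if $ng(\hat\theta)>\gamma$, and rejects otherwise.

By (5) and Lemma 3, the condition $\zeta\le\varepsilon$ forces $\gamma\le A_n+B$ for large $n$. Raising the threshold cannot increase the mismatch probability, so we may take $\gamma=A_n+B$.

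We first count the types just above the threshold. By convexity of each $G_t$, the value $g(\theta_*+a(\theta-\theta_*))$ is at most $a\Lambda$ for $a$ slightly below $1$, and at least $a\Lambda$ for $a$ slightly above $1$. Thus the interior of $U$ contains a fixed closed cylinder of parallel segments, each running from a point with $g<\Lambda-c$ to a point with $g>\Lambda+c$.

The function $g$ is Lipschitz on $U$, and $\gamma/n\to\Lambda$. So for any fixed $B_3>0$, the part of this cylinder where $\gamma+B_3\le ng\le\gamma+2B_3$ has volume at least $c/n$. Take $B_3$ larger than the variation of $ng$ over a lattice cell. Rounding to the lattice then gives at least $cn^{q-1}$ types $\xi\in U$ with
$$\gamma<ng(\xi)\le\gamma+3B_3.$$
The test outputs $l$ on all of them. For some $t\ne l$, at least a fraction $1/T$ of them satisfy $g(\xi)=G_t(\xi)$.

For each of these types, integrate $P_\eta(\xi)$ over the $\eta\in\Theta_t$ within distance $n^{-1/2}$ of $\pi_t\xi$. By (F1)–(F3),
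$$\int_{\Theta_t}P_\eta(\xi)\,d\eta\ge cn^{-(q+p)/2}e^{-\gamma}.$$
Summing over these types and using $q-p=K(d-1)$ gives
$$\beta(\phi)\operatorname{vol}(\Theta_t)\ge cn^{q-1-(q+p)/2}e^{-\gamma}\ge cn^{K(d-1)/2-1}e^{-A_n}.\qquad∎$$
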